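\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\title[Optimal Besov decay for the Boltzmann equation]
{A short proof of optimal decay in Besov spaces for the non-cutoff Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sohinger and Strain proved that small solutions of the non-cutoff Boltzmann equation in $\R^n$, $n\ge3$, decay at the rates of the heat equation when the initial datum lies in a Besov space of negative order. We give a short proof, for hard and soft potentials. Starting from the existence theorem and the two basic estimates on the collision operator, it uses an integration by parts in $v$, Young's convolution inequality, Fourier splitting and Gronwall's lemma. It also gives the optimal rate for the derivatives of top order, which the original proof did not reach. The faster rates for hard potentials follow without spectral theory.
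\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Let $n\ge3$ and $x,v\in\R^n$. Let $Q$ be the Boltzmann collision operator with kernel $C_\Phi|v-v_*|^\gamma b(\cos\theta)$, supported in $0<\theta\le\pi/2$, where
\[
\sin^{n-2}\theta\;b(\cos\theta)\approx\theta^{-1-2s},\qquad
0<s<1,\qquad \gamma>-n,\qquad \nu:=\gamma+2s>-n/2 .
\]
Put $a=\max\{0,-\nu\}$. The potential is \emph{hard} if $a=0$ and \emph{soft} if $a>0$. With $\mu=(2\pi)^{-n/2}e^{-|v|^2/2}$, the Boltzmann equation for $F=\mu+\sqrt\mu f$ is
\begin{equation}\label{eq}
\partial_tf+v\cdot\nabla_xf+Lf=\Gamma(f,f),\qquad f(0)=f_0,
\end{equation}
where $\Gamma(u_1,u_2)=\mu^{-1/2}Q(\sqrt\mu\,u_1,\sqrt\mu\,u_2)$ and $Lu=-\Gamma(\sqrt\mu,u)-\Gamma(u,\sqrt\mu)$. Let $P$ be the orthogonal projection of $L^2_v$ onto
\[
\ker L=\operatorname{span}\{1,v_1,\dots,v_n,|v|^2\}\sqrt\mu,
\]
and write $u^\perp=u-Pu$.

The inner product and norm of $L^2_v$ are $\ip\cdot\cdot$ and $|\cdot|_2$. With $w=(1+|v|^2)^{1/2}$ and $d(v,v')^2=|v-v'|^2+\frac14(|v|^2-|v'|^2)^2$, the norms of Gressman and Strain are
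\[
|u|_{N_l}^2=|w^{l+\nu/2}u|_2^2+
\iint_{d(v,v')\le1}w(v)^{2l+\nu+1}\,\frac{|u(v)-u(v')|^2}{d(v,v')^{n+2s}}\,dv'\,dv .
\]
We write $N=N_0$, and $N'$ for its dual. By \cite[(2.15)]{GS},
\begin{equation}\label{N}
|w^{-a/2}u|_2\le|u|_N\lesssim|w^{\nu/2}u|_2+|w^{\nu/2}\nabla_vu|_2 .
\end{equation}
The $L^2_x$ norms of $|u|_2$, $|u|_N$, $|u|_{N'}$ are $\|u\|$, $\|u\|_N$, $\|u\|_{N'}$. A hat denotes the unitary Fourier transform in $x$, and $\Lambda=|\nabla_x|$. With the Littlewood--Paley projections $\Delta_j$ in $x$, the norm of $B^m:=\dot B^{m,\infty}_2L^2_v$ is $\sup_{j\in\mathbb Z}2^{jm}\|\Delta_ju\|$. For $\varrho>0$ and $u\in L^2_{x,v}$, summing a geometric series gives
\begin{equation}\label{besov}
\|u\|_{B^{-\varrho}}^2\approx\sup_{r>0}r^{-\varrho}I_r(u),
\qquad\text{where}\quad I_r(u):=\int_{|\xi|^2\le r}|\hat u(\xi)|_2^2\,d\xi .
\end{equation}

\subsection{What is quoted}
Fix an integer $K\ge2\lfloor n/2+1\rfloor$. We use three facts from the existence theory. They are also inputs of \cite{SS}, and none of them involves a decay rate or a norm of negative order in $x$.

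\smallskip
\noindent\textbf{(F1)} \cite[(2.13) and Theorem 8.1]{GS}.
$L$ is symmetric and $\ip{Lu}{u}\approx|u^\perp|_N^2$. By Cauchy--Schwarz for this form, $|Lu|_{N'}\lesssim|u^\perp|_N$.

\smallskip
\noindent\textbf{(F2)} \cite[(6.6)]{GS}.
$|\Gamma(u_1,u_2)|_{N'}\lesssim|u_1|_2\,|u_2|_N$. Also $P\Gamma(u,u)=0$, because collisions conserve mass, momentum and energy.

\smallskip
\noindent\textbf{(F3)} \cite[Theorem 1.1]{S}, based on \cite{GS}.
Let $\omega=1$ for hard potentials and $\omega=a$ for soft potentials. For each $l\ge0$ there is a continuous functional
\[
\cE_l(t)\approx\sum_{|\alpha|+|\beta|\le K}\|w^{l-\omega|\beta|}\partial_x^\alpha\partial_v^\beta f(t)\|^2
\]
with the following property. If $\cE_l(0)$ is small enough, then \eqref{eq} has a unique global solution, and $\cE_l'+\lambda\cD_l\le0$ for some $\lambda>0$, where
\[
\cD_l=\sum_{1\le|\alpha|\le K}\|\partial_x^\alpha f\|_{N_l}^2
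+\sum_{|\alpha|+|\beta|\le K}\|\partial_x^\alpha\partial_v^\beta f^\perp\|_{N_{l-\omega|\beta|}}^2 .
\]

\subsection{Results}
Throughout, $f$ is the solution given by (F3), and we assume
\begin{equation}\label{hyp}
\ell\ge\frac a2\Big(K+\frac n2\Big),\qquad \eps:=\cE_\ell(0)\le\eps_0 .
\end{equation}
The threshold $\eps_0\in(0,1]$ depends only on $n$, $K$, $\ell$ and the kernel. No Besov norm is assumed to be small.

\begin{theorem}\label{T1}
Let $0<\varrho\le n/2$ and $A:=\eps+\|f_0\|_{B^{-\varrho}}^2<\infty$. Then for all $t\ge0$,
\begin{align}
\|\Lambda^kf(t)\|^2&\lesssim A\,(1+t)^{-k-\varrho}&&\text{for all real }k\in[0,K],\label{T1a}\\
\|f(t)\|_{B^m}^2&\lesssim A\,(1+t)^{-m-\varrho}&&\text{for all real }m\in[-\varrho,K].\label{T1b}
\end{align}
In particular $\sum_{k\le|\alpha|\le K}\|\partial_x^\alpha f(t)\|^2\lesssim A(1+t)^{-k-\varrho}$ for $k=0,1,\dots,K$. The implicit constants do not depend on $f_0$.
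\end{theorem}

In the next two statements the implicit constants may depend on $f_0$.

\begin{theorem}\label{T2}
Let the potential be hard and $n/2<\varrho\le n/2+1$. Suppose that $Pf_0\in B^{-\varrho}$ and $f_0^\perp\in B^{1-\varrho}$. Then $\|\Lambda^kf(t)\|^2\lesssim(1+t)^{-k-\varrho}$ for all $k\in[0,K]$, and $\sup_t\|Pf(t)\|_{B^{-\varrho}}<\infty$.
\end{theorem}

\begin{corollary}\label{C}
Assume the hypotheses of Theorem \ref{T1} or of Theorem \ref{T2}.
\begin{itemize}
\item[(i)] Let $2\le q\le\infty$ and $k:=|\alpha|+\frac n2-\frac nq\le K$, with $k<K$ if $q=\infty$. Then
\[
\|\partial_x^\alpha f(t)\|_{L^q_xL^2_v}^2\le\|\partial_x^\alpha f(t)\|_{L^2_vL^q_x}^2\lesssim(1+t)^{-k-\varrho}.
\]
\item[(ii)] For hard potentials, $\cE_\ell(t)\lesssim(1+t)^{-\varrho}$. For soft potentials, $\cE_{\ell'}(t)\lesssim(1+t)^{-\varrho}$ with $\ell'=\ell-a\varrho/2$, if $\eps$ is small enough for {\rm(F3)} to apply also with $l=\ell'$.
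\end{itemize}
\end{corollary}

\subsection{Earlier results}
Decay in the whole space was first studied for cutoff kernels, by spectral analysis \cite{EP,UA} and by Kawashima's compensating function \cite{K}. For the non-cutoff kernels considered here, Strain \cite{S} obtained the optimal rate for data that are small in $L^2_vL^1_x$. Guo and Wang \cite{GW} introduced an energy method for data in $\dot H^{-\varrho}$, which misses the endpoint corresponding to $L^1$.

The main theorem of Sohinger and Strain \cite[Theorem 1.1]{SS} is Theorem \ref{T1} for integers $k\le K-1$, for $m\le K-1$, and for $\ell\ge\ell_0$. (We follow the numbering of the arXiv version.) Their $\ell_0$ is at least $2$ for hard potentials. For soft potentials it is at least $\frac a2\max\{K+\frac n2,\frac{2K}{n-2}\}$. So their hypothesis implies \eqref{hyp}. Their Corollary 1.2 is contained in Corollary \ref{C}(i), and their Theorem 1.3 for hard potentials is contained in Corollary \ref{C}(ii).

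One secondary assertion of \cite{SS} is not reproduced as printed. For soft potentials, their Theorem 1.3 states the decay of $\cE_\ell$ with no loss of weight. The appendix shows that some loss is necessary. This does not affect their main theorem.

Later work treats other classes of solutions in dimension three. Duan, Sakamoto and Ueda \cite{DSU} and Carrapatoso and Gervais \cite{CG} obtain almost optimal rates without cutoff, for rougher data and for data with polynomial tails respectively. Both assume that $\hat f_0$ is small in an $L^p_\xi$ norm. Liu, Shou and Xu \cite{LSX} obtain the optimal Besov rates at critical regularity for cutoff hard potentials, using paraproducts. Lei, Wei, Yang and Zhao \cite{LWYZ} obtain the optimal rate for $f^\perp$ for cutoff soft potentials. None of these results contains \cite[Theorem 1.1]{SS}, and the original proof is the only one we know of.

\subsection{What is new}
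The main contribution is the proof. Each of the four main parts of \cite{SS} is replaced by an elementary step.

\begin{enumerate}
\item In \cite[Sections 2.1 and 4]{SS} the nonlinear term is absorbed entirely by the dissipation. This takes vector-valued Calder\'on--Zygmund theory and a long case analysis of weighted product estimates. We allow an error $\cD_\ell\|\Lambda^kf\|^2$, which is harmless because $\cD_\ell$ is integrable in time. One application of Young's inequality is then enough (Lemma \ref{L1}).

\item The macroscopic equations and the three interaction functionals of \cite[Lemma 2.2]{SS} are replaced by the single identity \eqref{comm}. The compensating function is just $\xi\cdot\nabla_v$, compressed to the Hermite functions of degree at most three.

\item In \cite[Sections 2.2 and 3.3]{SS} the norm $B^{-\varrho}$ is propagated by a bootstrap through three ranges of $\varrho$. We need only the frequencies $|\xi|^2\lesssim1/(1+t)$, and there one linear Gronwall inequality covers all $\varrho\le n/2$.

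\item The linear decay theory and spectral analysis of \cite[Section 5]{SS}, and the iteration of rates that uses them, are replaced by two scalar differential inequalities (Section \ref{S4}).
\end{enumerate}

The proof also gives more than \cite{SS}: the top order $k=K$, the weaker condition on $\ell$, and the uniform bound on $Pf$ in Theorem \ref{T2}. The first and the last are noted in \cite{SS} as out of reach of the method used there.

Several of the tools are classical. Fourier splitting is due to Schonbek \cite{Sch}, and Section \ref{S4} is modelled on Wiegner's use of it \cite{W}. Lyapunov functionals for a single Fourier mode come from \cite{K,D,S}. The commutator behind \eqref{comm} is that of $H^1$ hypocoercivity \cite{MN,V}, and functionals built on finitely many Hermite modes appear in \cite{AAC}. The norm $L^1_\xi$ was used for this equation in \cite{DLSS}. The splitting of velocities for soft potentials comes from \cite{SG,S,SS}.

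\section{Two lemmas}

Write $\cD=\cD_\ell$. Since $\ell\ge a/2$, we have $|u|_2+|u|_N\lesssim|u|_{N_\ell}$. So (F3) gives, for $0\le k\le K$,
\begin{equation}\label{apriori}
\|w^\ell\Lambda^kf(t)\|^2+\int_0^\infty\cD\,d\tau\lesssim\eps,\qquad
\|f^\perp\|_N^2+\sum_{j=1}^K\big(\|\Lambda^jf\|^2+\|\Lambda^jf\|_N^2\big)\lesssim\cD .
\end{equation}
This is all that Theorems \ref{T1} and \ref{T2} need from (F3). Since $\ker L$ is a finite-dimensional space of Schwartz functions, we also have $|u|_N\lesssim|u|_2+|u^\perp|_N$ and $|w^\ell u^\perp|_2\lesssim|w^\ell u|_2$.

Let $g=\hat f$ and $h=\widehat{\Gamma(f,f)}$. For almost every $\xi$,
\begin{equation}\label{mode}
\partial_tg+i(v\cdot\xi)g+Lg=h,\qquad Ph=0 .
\end{equation}

\begin{lemma}\label{L1}
For $0\le k\le K$,
\begin{align}
\sup_\xi|h|_{N'}^2&\lesssim\|f\|^2\big(\|f\|^2+\cD\big),\label{hsup}\\
\int|\xi|^{2k}|h|_{N'}^2\,d\xi&\lesssim\cD\,\|\Lambda^kf\|^2+\eps\,\|\Lambda^kf^\perp\|_N^2 .\label{hk}
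\end{align}
\end{lemma}

\begin{proof}
By (F2),
\[
|h(\xi)|_{N'}\lesssim\int|g(\xi-\zeta)|_2\,|g(\zeta)|_N\,d\zeta .
\]
By Cauchy--Schwarz the integral is at most $\|f\|\,\|f\|_N$. Since $\|f\|_N^2\lesssim\|f\|^2+\cD$, this proves \eqref{hsup}.

The function $(|\xi|^2+|\xi|^{2K})^{-1}$ is integrable, because $2<n<2K$. So Cauchy--Schwarz and \eqref{apriori} give
\begin{equation}\label{wiener}
\Big(\int|g|_2\,d\xi\Big)^2\lesssim\min\{\eps,\cD\},\qquad
\Big(\int|g|_N\,d\xi\Big)^2\lesssim\cD .
\end{equation}
Now use $|\xi|^k\le2^K(|\xi-\zeta|^k+|\zeta|^k)$ and Young's inequality $L^1*L^2\subset L^2$:
\[
\int|\xi|^{2k}|h|_{N'}^2\,d\xi\lesssim\cD\,\|\Lambda^kf\|^2+\min\{\eps,\cD\}\,\|\Lambda^kf\|_N^2 .
\]
Since $\|\Lambda^kf\|_N^2\lesssim\|\Lambda^kf\|^2+\|\Lambda^kf^\perp\|_N^2$, this proves \eqref{hk}.
\end{proof}

By \eqref{apriori} and \eqref{hk}, the next lemma applies to our $g$ and $h$ for almost every $\xi$.

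\begin{lemma}\label{L2}
Let $g\in L^2(0,T;L^2_v\cap N)$ and $h\in L^2(0,T;N')$ satisfy \eqref{mode}. Then
\begin{equation}\label{energy}
\partial_t|g|_2^2+c|g^\perp|_N^2\le C|h|_{N'}^2 .
\end{equation}
Moreover, there is a quadratic form $E_\xi(g)\approx|g|_2^2$ such that
\begin{equation}\label{hypo}
\partial_tE_\xi(g)+c\big(|g^\perp|_N^2+\min\{1,|\xi|^2\}\,|Pg|_2^2\big)\le C|h|_{N'}^2 .
\end{equation}
The constants are positive and independent of $\xi$ and $T$.
\end{lemma}

\begin{proof}
Pairing \eqref{mode} with $g$ gives\footnote{To justify this, let $\chi_R(v)=\chi(v/R)$ be a smooth cutoff. The function $\chi_Rg$ lies in $L^2(0,T;V)$, where $V=L^2_v\cap N$, and its time derivative lies in $L^2(0,T;V')$. So $|\chi_Rg|_2^2$ is absolutely continuous, with derivative $2\re\ip{h-Lg}{\chi_R^2g}$. Integrate in time and let $R\to\infty$. Multiplication by $\chi_R^2$ tends strongly to the identity on $N$. This follows from dominated convergence and the bounds $|\chi_R^2(v)-\chi_R^2(v')|\lesssim d(v,v')/R$ and $\int_{d\le1}d^{2-n-2s}\,dv'\lesssim w(v)^{-1}$.}
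\[
\partial_t|g|_2^2+2\ip{Lg}{g}=2\re\ip{h}{g^\perp}\le2|h|_{N'}|g^\perp|_N ,
\]
and \eqref{energy} follows from (F1).

Let $\Pi$ be the orthogonal projection of $L^2_v$ onto the functions $p(v)\sqrt\mu$, where $p$ is a polynomial of degree at most $3$. Define the skew-adjoint operator
\[
S=\Pi\,(\xi\cdot\nabla_v)\,\Pi .
\]
If $u\in\ker L$, then $\Pi$ fixes both $u$ and $(v\cdot\xi)u$. Integrating by parts,
\begin{equation}\label{comm}
2\re\ip{S(v\cdot\xi)u}{u}
=2|\xi|^2|u|_2^2+\int(v\cdot\xi)\,\xi\cdot\nabla_v|u|^2\,dv
=|\xi|^2|u|_2^2 .
\end{equation}
The range of $\Pi$ is a finite-dimensional space of Schwartz functions. Hence, by \eqref{N},
\[
|\ip{Su_1}{u_2}|\lesssim|\xi|\,|\Pi u_1|_2|\Pi u_2|_2,\qquad
|\Pi u|_2+|\Pi(v_ju)|_2\lesssim|u|_N,\qquad
|\Pi u|_2\lesssim|u|_{N'} .
\]
Differentiate the real quantity $\ip{iSg}{g}$ using \eqref{mode}, and write $g=Pg+g^\perp$. Apply \eqref{comm} to the term that is quadratic in $Pg$. Apply the bounds above and (F1) to the other terms. This gives
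\begin{align*}
\partial_t\ip{iSg}{g}
&=2\re\ip{S(v\cdot\xi)g}{g}+2\re\ip{iS(h-Lg)}{g}\\
&\ge|\xi|^2|Pg|_2^2-C|\xi|\big(|Pg|_2+|g^\perp|_N\big)\big((1+|\xi|)|g^\perp|_N+|h|_{N'}\big)\\
&\ge\tfrac12|\xi|^2|Pg|_2^2-C(1+|\xi|^2)\big(|g^\perp|_N^2+|h|_{N'}^2\big).
\end{align*}
Together with \eqref{energy}, this shows that
\[
E_\xi(g)=|g|_2^2-\frac{\kappa}{1+|\xi|^2}\ip{iSg}{g}
\]
has the required properties for a small constant $\kappa>0$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We will use the following form of Gronwall's lemma. Let $c,p>0$, let $0<\eta\le c/(2p)$, and put $\delta(t)=(1+\eta t)^{-1}$. Let $Y,G,M\ge0$, with $G\in L^1(0,\infty)$ and $M$ nondecreasing. Then
\begin{equation}\label{ode}
Y'+c\delta Y\le GY+\delta^{1+p}M
\quad\Longrightarrow\quad
Y(t)\le e^{\|G\|_{L^1}}\,\delta(t)^p\Big(Y(0)+\frac2cM(t)\Big).
\end{equation}
Indeed $\delta'=-\eta\delta^2$, so $W=e^{-\int_0^tG}\delta^{-p}Y$ satisfies $W'\le\delta(M-\frac c2W)$. Hence $W(t)\le\max\{W(0),2M(t)/c\}$.

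We first reduce all the decay rates to a bound on the low frequencies of $Pf$.

\begin{proposition}\label{P}
There is $\eta>0$, independent of $f_0$, with the following property. Let $0<\varrho\le n/2+1$ and $a(K+\varrho)\le2\ell$. Put
\[
\delta(t)=(1+\eta t)^{-1},\qquad
M(t)=\eps+\sup_{0\le\tau\le t}\delta(\tau)^{-\varrho}I_{\delta(\tau)}\big(Pf(\tau)\big)<\infty .
\]
Then $\|\Lambda^kf(t)\|^2\lesssim\delta(t)^{k+\varrho}M(t)$ for all $k\in[0,K]$ and $t\ge0$.
\end{proposition}

\begin{proof}
Let $Y=\int|\xi|^{2k}E_\xi(g)\,d\xi\approx\|\Lambda^kf\|^2$. The identities in the proof of Lemma \ref{L2} show that $|\partial_tE_\xi(g)|\lesssim|g|_N^2+|h|_{N'}^2$. So $Y$ is locally absolutely continuous, by \eqref{apriori} and \eqref{hk}.

Multiply \eqref{hypo} by $|\xi|^{2k}$, integrate in $\xi$, and use \eqref{hk}. If $\eps_0$ is small, the last term of \eqref{hk} is absorbed. We get
\[
Y'+cJ\le C\cD Y,\qquad
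J:=\|\Lambda^kf^\perp\|_N^2+\int|\xi|^{2k}\min\{1,|\xi|^2\}\,|Pg|_2^2\,d\xi .
\]
For any $0<\delta\le1$ and $p>0$,
\begin{equation}\label{split}
\delta\le\min\{1,|\xi|^2\}+\delta\,\mathbf 1_{\{|\xi|^2\le\delta\}},
\qquad
\delta\le w^{-a}+\delta^{1+p}w^{ap}.
\end{equation}
(For the second inequality, either $\delta\le w^{-a}$ or $\delta w^a>1$.) Take $p=k+\varrho$, so that $ap\le2\ell$. Apply the first inequality to $Pg$ and the second to $g^\perp$:
\[
\delta Y\lesssim J+\delta^{1+k}I_\delta(Pf)+\delta^{1+p}\|w^\ell\Lambda^kf^\perp\|^2
\lesssim J+\delta^{1+p}\big(\delta^{-\varrho}I_\delta(Pf)+\eps\big).
\]
Choosing $\delta=\delta(t)$ gives
\[
Y'+c_0\delta Y\le C\cD Y+C\delta^{1+p}M,
\]
with $c_0>0$ and $C$ independent of $\eta$, $k$ and $\varrho$. Now fix $\eta=c_0/(2K+2n)$ and apply \eqref{ode}, noting that $Y(0)\lesssim\eps\le M$.
\end{proof}

From now on $\eta$ is fixed, so $\delta(t)\approx(1+t)^{-1}$.

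\begin{proof}[Proof of Theorem \ref{T1}]
Proposition \ref{P} applies, by \eqref{hyp}. Let $0<r\le\delta(t)$. Integrate \eqref{energy} over $[0,t]\times\{|\xi|^2\le r\}$, and use \eqref{besov} and \eqref{hsup}:
\[
r^{-\varrho}I_r(f(t))\lesssim A+r^{n/2-\varrho}\int_0^t\|f\|^2(1+\cD)\,d\tau .
\]
For $\tau\le t$ we have $r^{n/2-\varrho}\le\delta(\tau)^{n/2-\varrho}$. Also $\|f(\tau)\|^2\lesssim\delta(\tau)^\varrho M(\tau)$ by Proposition \ref{P}. Therefore
\begin{equation}\label{low}
r^{-\varrho}I_r(f(t))\lesssim A+\int_0^t\delta^{n/2}(1+\cD)\,M\,d\tau,\qquad 0<r\le\delta(t).
\end{equation}
The right side is nondecreasing in $t$, so taking $r=\delta(t)$ shows that it also bounds $M(t)$. The function $\delta^{n/2}(1+\cD)$ is integrable, because $n\ge3$. Gronwall's lemma gives $M\lesssim A$, and Proposition \ref{P} then gives \eqref{T1a}.

Now \eqref{low} shows that $I_r(f(t))\lesssim Ar^\varrho$ for $r\le\delta(t)$. For $r\ge\delta(t)$ the same bound follows from $\|f(t)\|^2\lesssim A\delta(t)^\varrho$. Together with \eqref{T1a} for $k=K$, this gives
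\[
4^{jm}\|\Delta_jf(t)\|^2\lesssim A\min\big\{4^{j(m+\varrho)},\;4^{j(m-K)}\delta(t)^{K+\varrho}\big\}.
\]
Use the first bound when $4^j\le\delta(t)$ and the second otherwise. This proves \eqref{T1b}.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

Here $a=0$, so Proposition \ref{P} applies and $|u|_2\le|u|_N$. Again we must bound $M$. The point is that $f_0^\perp$ and $h$ reach $Pg$ only through the transport term, which carries a factor $|\xi|$. Since $\varrho>3/2$, we can fix $\vartheta$ with
\[
1<\vartheta<\min\{\varrho,\,2\varrho-2\}.
\]

Fix $\xi$, and put $X=|Pg|_2$, $Z=|g^\perp|_2$ and $\bar X(t)=\sup_{[0,t]}X$. Pairing \eqref{mode} with $Pg$ gives $(X^2)'=-2\re\ip{i(v\cdot\xi)g^\perp}{Pg}$. So $|(X^2)'|\lesssim|\xi|XZ$. Since $|g|_2^2=X^2+Z^2$, this and \eqref{energy} give
\begin{equation}\label{XZ}
X'\le C|\xi|Z,\qquad (Z^2)'+cZ^2\le C|\xi|^2X^2+C|h|_{N'}^2 .
\end{equation}
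The second inequality yields $Z\lesssim|\xi|\bar X+z$, where
\[
z(t)^2=e^{-ct}Z(0)^2+\int_0^te^{-c(t-\tau)}|h(\tau)|_{N'}^2\,d\tau .
\]
Inserting this in the first inequality,
\[
\bar X(t)\le X(0)+C|\xi|\int_0^tz\,d\tau+C|\xi|^2\int_0^t\bar X\,d\tau .
\]
By Cauchy--Schwarz (as $\vartheta>1$) and Fubini's theorem,
\[
\Big(\int_0^tz\,d\tau\Big)^2\lesssim\int_0^t(1+\tau)^\vartheta z^2\,d\tau
\lesssim Z(0)^2+\int_0^t(1+\tau)^\vartheta|h|_{N'}^2\,d\tau .
\]
If $|\xi|^2\le\delta(t)$, then $|\xi|^2t\le1/\eta$. So Gronwall's lemma gives
\begin{equation}\label{gain}
|Pg(t)|_2^2\lesssim|Pg(0)|_2^2+|\xi|^2|g^\perp(0)|_2^2+|\xi|^2\int_0^t(1+\tau)^\vartheta|h|_{N'}^2\,d\tau .
\end{equation}

Let $0<r\le\delta(t)$, and integrate \eqref{gain} over $|\xi|^2\le r$. By hypothesis, $I_r(Pf_0)+rI_r(f_0^\perp)\lesssim r^\varrho$. Using \eqref{hsup} and $r^{1+n/2}\le r^\varrho$, we get
\[
r^{-\varrho}I_r(Pf(t))\lesssim1+\int_0^t(1+\tau)^\vartheta\|f\|^2\big(\|f\|^2+\cD\big)\,d\tau .
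\]
By \eqref{besov}, $Pf_0\in L^2\cap B^{-\varrho}\subset B^{1-\varrho}$. So $f_0\in B^{1-\varrho}$, and Theorem \ref{T1} gives $\|f\|^2\lesssim(1+\tau)^{1-\varrho}$. Use this inside the parentheses, and use Proposition \ref{P} for the other factor $\|f\|^2$:
\begin{equation}\label{low2}
r^{-\varrho}I_r(Pf(t))\lesssim1+\int_0^t\big((1+\tau)^{\vartheta+1-2\varrho}+(1+\tau)^{\vartheta-\varrho}\cD\big)M\,d\tau .
\end{equation}
The coefficient of $M$ is integrable, by the choice of $\vartheta$. Taking $r=\delta(t)$ and applying Gronwall's lemma shows that $M$ is bounded. Proposition \ref{P} then gives the decay rates.

Finally, $I_r(Pf(t))\lesssim r^\varrho$ holds for $r\le\delta(t)$ by \eqref{low2}. It holds for $r\ge\delta(t)$ because $\|f(t)\|^2\lesssim\delta(t)^\varrho$. So $Pf$ is bounded in $B^{-\varrho}$. \qed

\section{Proof of Corollary \ref{C}}

(i) The first inequality is Minkowski's. For the second, fix $v$ and let $u=\partial_x^\alpha f(t,\cdot,v)$. If $q<\infty$, use the scalar Sobolev inequality $\|u\|_{L^q}\lesssim\|\Lambda^{n/2-n/q}u\|_{L^2}$. If $q=\infty$, split $\int|\hat u|\,d\xi$ at $|\xi|=R:=(1+t)^{-1/2}$. For small $\sigma>0$, Cauchy--Schwarz gives
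\[
\|u\|_{L^\infty}\lesssim R^\sigma\|\Lambda^{n/2-\sigma}u\|_{L^2}+R^{-\sigma}\|\Lambda^{n/2+\sigma}u\|_{L^2}.
\]
In both cases, square, integrate in $v$, and apply Theorem \ref{T1} or Theorem \ref{T2}.

(ii) Let $\ell'=\ell-a\varrho/2\ge0$, which equals $\ell$ for hard potentials. Write $f=Pf+f^\perp$ in each term of $\cE_{\ell'}$. The terms with $Pf$ are $O(\|f\|^2+\cD_{\ell'})$. To the terms with $f^\perp$, apply the second inequality of \eqref{split} with $p=\varrho$. For every $0<\delta\le1$ this gives
\[
\delta\,\cE_{\ell'}\lesssim\cD_{\ell'}+\delta\|f\|^2+\delta^{1+\varrho}\cE_\ell .
\]
By (F3) and the decay of $\|f\|$, there is $c_1>0$ such that
\[
\frac{d}{dt}\cE_{\ell'}+c_1\delta\,\cE_{\ell'}\lesssim\delta(1+t)^{-\varrho}+\delta^{1+\varrho}.
\]
Take $\delta=(1+c_1t/(2\varrho))^{-1}$ and apply \eqref{ode}. \qed

\appendix
\section{A loss of weight is necessary for soft potentials}

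This appendix is not used above. It shows that $\ell'$ cannot be replaced by $\ell$ in Corollary \ref{C}(ii) when $a>0$. The reason is that fast particles move almost freely for a long time.

\begin{proposition}
Let $a>0$ and $0<\varrho\le n/2$, and let $\ell$ be as in \eqref{hyp}. There are data $f_0\ge0$, with $\cE_\ell(0)+\|f_0\|_{B^{-\varrho}}^2$ arbitrarily small, such that $\sup_t(1+t)^\varrho\|w^\ell f(t)\|^2=\infty$.
\end{proposition}

\begin{proof}
Let $f$ and $\tilde f$ be two solutions satisfying \eqref{hyp}, with dissipation rates $\cD$ and $\tilde\cD$. Their difference $u=\tilde f-f$ solves
\[
\partial_tu+v\cdot\nabla_xu+Lu=H:=\Gamma(\tilde f,u)+\Gamma(u,f),\qquad PH=0 .
\]
The norms in \eqref{wiener} dominate the corresponding $L^\infty_x$ norms. So (F2) gives $\|H\|_{N'}^2\lesssim\eps_0\|u^\perp\|_N^2+(\cD+\tilde\cD)\|u\|^2$. By \eqref{energy}, integrated in $\xi$, and Gronwall's lemma,
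\begin{equation}\label{stab}
\sup_t\|u(t)\|^2+\int_0^\infty\big(\|u^\perp\|_N^2+\|H\|_{N'}^2\big)\,dt\lesssim\|u(0)\|^2 .
\end{equation}

Let $\mathcal X$ be the Banach space of data with norm
\[
\|f_0\|_{B^{-\varrho}}+\sum_{|\alpha|+|\beta|\le K}\|w^{\ell-a|\beta|}\partial_x^\alpha\partial_v^\beta f_0\| .
\]
Let $U$ be the set of nonnegative elements of a small open ball about $0$ in $\mathcal X$. It is open in a complete metric space, so it is a Baire space. For $j\in\mathbb N$, let $U_j\subset U$ be the set of data for which $\|w^\ell f(t)\|^2\le j(1+t)^{-\varrho}$ for all $t$. By \eqref{stab} and Fatou's lemma, $U_j$ is closed in $U$. It suffices to show that each $U_j$ has empty interior in $U$.

Suppose that $f_0$ is an interior point of $U_j$. Fix $0\le\psi\in C_c^\infty(\R^{2n})$ with $\|\psi\|=1$. For $R\ge1$ put
\[
\phi_R(t,x,v)=\psi(x-tv,\,v-Re_1).
\]
The functions $R^{-\ell}\phi_R(0)$ are bounded in $\mathcal X$. So there is $\sigma>0$ such that $\tilde f_0=f_0+\sigma R^{-\ell}\phi_R(0)$ lies in $U_j$ for all $R\ge1$. We have $(\partial_t+v\cdot\nabla_x)\phi_R=0$, and $\|\phi_R(t)\|_N\lesssim(1+t)R^{-a/2}$ by \eqref{N}. Pair the equation for $u$ with $\phi_R$ in $L^2_{x,v}$, and use (F1) and \eqref{stab}:
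\[
\big(u(t),\phi_R(t)\big)=\sigma R^{-\ell}+\int_0^t(H-Lu,\phi_R)\,d\tau
=\sigma R^{-\ell}\Big(1+O\big((1+t)^{3/2}R^{-a/2}\big)\Big).
\]
On the support of $\phi_R$ we have $w=R+O(1)$. Hence $\liminf_{R\to\infty}\|w^\ell u(t)\|\ge\sigma$ for each fixed $t$. Both data lie in $U_j$, so $\sigma^2\le4j(1+t)^{-\varrho}$ for all $t$. This is a contradiction.
\end{proof}

\end{document}
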